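# The Optimal Speed of Autonomous Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autonomous optimization steers a stable plant to an optimal steady state by running an optimization algorithm on measurements. Existing results say how much a given algorithm must be slowed down for the loop to be stable. We determine how fast any controller can be. Consider unknown nonlinear plants with decay rate $\tau$ and overshoot $K\ge2$, and strongly convex problems with condition number $\kappa$. The best worst-case time per halving of the error is $\sqrt\kappa\,(1+\ln K)/\tau$, up to a factor $2^{O(\log^*\kappa)}$, where $\log^*$ is the iterated logarithm. The upper bound is attained by a periodic controller with nested timescales, which respects input constraints and has optimal sensitivity to bounded noise. The lower bound holds for all deterministic controllers with first-order information. Smooth time-invariant controllers are slower: their dependence on $\kappa$ is at least $\kappa$ in continuous time and $\sqrt\kappa\ln\kappa$ with sampling. Finally, for transients with an arbitrary decay profile, we give a formula for the optimal time, with $\kappa$ determined up to a factor $\kappa^{o(1)}$.

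## I. Introduction

In autonomous (or feedback) optimization, a controller drives a stable plant to the steady state that minimizes a cost, using gradients evaluated on the running plant. These gradients are correct only at steady state, and each change of the input starts a transient that corrupts later measurements. The usual remedy is timescale separation: the controller is made slower than the plant.

Hauswirth, Bolognani, Hug and Dörfler [1] quantified this separation for gradient, momentum and saddle-point controllers. They also showed by example that the accelerated gradient flow destabilizes the loop, and read this as a general limitation of the approach. They left convergence rates and robustness to noise open. Their gradient controller needs a gain inversely proportional to a Lipschitz constant, which makes its convergence time proportional to the condition number $\kappa$. Offline, order $\sqrt\kappa$ iterations suffice.

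In this paper we ask how much speed the plant dynamics cost when the controller may be chosen freely. Let $t_\star:=(1+\ln K)/\tau$ be the settling time of the plant. The answers are as follows.

| Controller class | Worst-case time per halving of the error | Result |
|---|---|---|
| smooth, time-invariant, continuous time | $\Omega(\kappa/\tau)$ | Theorem 3.1(1) |
| smooth, time-invariant, any fixed sampling period | $\Omega(\sqrt\kappa\ln\kappa/\tau)$ | Theorem 3.1(2) |
| nested timescales | at most $2^{O(\log^*\kappa)}\sqrt\kappa\,t_\star$ | Theorem 4.1 |
| any deterministic controller ($K\ge2$) | $\Omega(\sqrt\kappa\,t_\star)$ | Theorem 5.1 |

Thus the limitation observed in [1] holds for every smooth time-invariant controller in continuous time, but it is not a limitation of feedback.

### A. Related Work

Closed-loop stability conditions are given in [1], [3] and, for sampled or discrete-time schemes, in [4], [5]; see [2] for a survey. Timescale separation can be avoided under a dominance condition on the cost [6] or with a dynamic model of the plant [7]. Closest to our aim is [8], where restarts stabilize an accelerated flow around switched linear plants. The gain there must be small, and the benefit of momentum is recovered as the timescale separation grows. Algorithms for known linear dynamics around a gradient oracle are synthesized in [9], and momentum under a fixed delay is studied in [10]. We know of no earlier result on the optimal convergence time for unknown plant dynamics.

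Accelerated methods are known to be sensitive to gradient errors [11], [12]. Our controller combines two existing tools. The first is the accelerated proximal method with relative errors of Monteiro and Svaiter [13], used as an outer loop as in [14]. The second is the accumulative regularization of Allen-Zhu [15], in the sharp form of Lan, Ouyang and Zhang [16].

The proof of Theorem 3.1 uses the gain-margin technique of [17], which was applied to offline algorithms in [18], [19]. That periodic control can overcome gain-margin limits goes back to [20]. Theorem 5.1 reduces to the oracle lower bound of [21], [22].

### B. Contributions

Our main contribution is a controller that attains the accelerated rate, up to the factor $2^{O(\log^*\kappa)}$, for every exponentially stable plant. Waiting for the plant after every step would multiply the iteration count by a settling time that grows with $\kappa$. We instead nest loops so that long waits are rare, and we control the errors that the controller's own moves cause across all levels. We complement this with the three lower bounds in the table.

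We also treat transients that decay in an arbitrary way (Theorem 6.1). For example, if they decay like $t^{-\alpha}$, the optimal time is $\kappa^{\max\{1/2,\,1/\alpha\}+o(1)}$.

### C. Organization

Section II fixes the setup. Section III treats time-invariant controllers, and Section IV constructs the nested controller. Section V proves the general lower bound. Section VI considers arbitrary transients, and Section VII lists what remains open. The appendix contains one technical result.

## II. Preliminaries

Norms are Euclidean. The input set $\mathcal U\subseteq\mathbb R^p$ is nonempty, closed and convex, with projection $\Pi$ and normal cone $\mathcal N(y)$ at $y$. All lower bounds use $\mathcal U=\mathbb R^p$. We write $\log^*\kappa$ for the number of times $\log_2$ must be applied to $\kappa$ to reach a value at most one. The letter $C$ denotes absolute constants that may change from line to line.

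### A. Nonlinear Plant Dynamics

We consider plants
$$\dot x=f(x,u),\qquad x(0)=x_0,\quad u(0)=u_0\in\mathcal U .\tag{1}$$

**Assumption 2.1.** The map $f$ is locally Lipschitz. There is a differentiable, $\ell$-Lipschitz map $h$ with $f(h(u),u)=0$. There are $K\ge1$ and $\tau>0$ such that, for every constant input $u$ and every initial state,
$$\|x(t)-h(u)\|\le Ke^{-\tau t}\|x(0)-h(u)\| .$$

Given a differentiable cost $\Phi(x,u)$, the goal is to minimize $\tilde\Phi(u):=\Phi(h(u),u)$ over $\mathcal U$. As in [1], the controller is fed the signal
$$g(x,u):=\begin{bmatrix}\nabla h(u)^T& I\end{bmatrix}\nabla\Phi(x,u),$$
which equals $\nabla\tilde\Phi(u)$ when $x=h(u)$.

**Assumption 2.2.** The map $g$ is $(L/\ell)$-Lipschitz in $x$. The function $\tilde\Phi$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient.

Using one constant $L$ for both Lipschitz conditions amounts to taking the larger of the two. We set $\kappa:=L/\mu$, denote the minimizer by $u^\star$, and measure the initial error by
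$$D_0:=\|u_0-u^\star\|+X_0,\qquad X_0:=\|x_0-h(u_0)\|/\ell .$$

A *reading* is the current value of $g$, corrupted by noise of norm at most $\nu$. The controller knows $K,\tau,L,\mu$ and $\mathcal U$, and it learns about the cost only at the current operating point.

### B. Settling Curves

Suppose the input is piecewise constant, with jumps $\Delta u_j$ at times $t_j$. We call the jumps *moves* and the intervals between them *holds*. Let $\psi:[0,\infty)\to[0,\infty)$ be nonincreasing and right-continuous with limit zero. We say that the loop has *settling curve* $\psi$ and *background error* $b$ if every reading $\hat g$, taken at time $t$, satisfies
$$\|\hat g-\nabla\tilde\Phi(u(t))\|\le b(t)+L\sum_j\psi(t-t_j)\|\Delta u_j\| .\tag{2}$$
The sum runs over the moves made before the reading. We write $t_\psi(\eta):=\min\{t\ge0:\psi(t)\le\eta\}$.

**Lemma 2.1.** Let Assumptions 2.1 and 2.2 hold, and let every hold last at least $2\ln K/\tau$. Then, with $\psi(t)=Ke^{-\tau t/2}$,
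$$\|x(t)-h(u(t))\|/\ell\le\psi(t)X_0+\sum_j\psi(t-t_j)\|\Delta u_j\| .$$
In particular, (2) holds with $b(t)=\nu+L\psi(t)X_0$.

*Proof.* A move increases the left-hand side by at most $\|\Delta u_j\|$. A completed hold of length $s$ multiplies it by at most $Ke^{-\tau s}\le e^{-\tau s/2}$. The current hold, after time $s$, multiplies it by at most $Ke^{-\tau s/2}$. Combining these gives the first claim, and the Lipschitz property of $g$ gives the second. ∎

## III. Time-Invariant Controllers

### A. Control Structure

The limits of time-invariant control already appear in the scalar family
$$\dot x=\tau(u-x),\qquad \Phi(x,u)=\tfrac1{2a}\big(au+d+\theta L(u-x)\big)^2,\tag{3}$$
with $a\in[\mu,L]$, $\theta\in[-1,1]$ and an unknown constant disturbance $d$. Here $h(u)=u$ and
$$g=au+d+\theta L(u-x),\qquad u^\star=-d/a .$$
Both assumptions hold with $K=\ell=1$. The parameter $\theta$ affects only the transients.

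A *continuous-time controller* has the form $\dot z=k(z,x,g)$, $u=\pi(z)$. A *sampled controller* with period $P$ holds $u=\pi(z_j)$ during the $j$-th period, reads $x$ and $g$ at its end, and sets $z_{j+1}=k(z_j,x,g)$. In both cases $k$ and $\pi$ are continuously differentiable and $z$ has any finite dimension.

Suppose that for $d=0$ the closed loop has an equilibrium $(0,z^\star)$ with $\pi(z^\star)=0$. The controller has *rate* $\rho>0$ at $(a,\theta)$ if two conditions hold:

- The eigenvalues of the linearized loop have real part at most $-\rho$, or modulus at most $e^{-\rho P}$ in the sampled case.
- For small $d$, the equilibrium near $(0,z^\star)$ has $u=-d/a$.

### B. Rate Limits

**Theorem 3.1.** Consider the family (3).

1. If a continuous-time controller has rate $\rho$ for $a=\mu$ and all $\theta\in[-1,1]$, then $\rho\le\tau/\kappa$.
2. If $\kappa\ge4$ and a sampled controller has rate $\rho$ for all $(a,\theta)$, then $\rho\le8\tau/(\sqrt\kappa\ln\kappa)$, whatever its period.

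In the first statement the curvature of the cost is known exactly. The obstruction comes entirely from the unknown transient, whose coupling strength is $L$.

*Proof.* Let $\Omega$ be the complex plane without the real rays $(-\infty,-1]$ and $[1,\infty)$. The map $v\mapsto2v/(1+v^2)$ takes the unit disk conformally onto $\Omega$. By the Schwarz lemma, an analytic map $W$ from the disk to $\Omega$ with $W(0)=0$ satisfies $|W'(0)|\le2$.

*Continuous time.* Linearize the loop at $a=\mu$, $\theta=0$ to get $\dot\xi=A\xi+Bd$. Let $U(s)$ and $G(s)=C_e(sI-A)^{-1}B$ be the transfer functions from $d$ to $u$ and to $L(u-x)$. Both are analytic for $\operatorname{Re}s>-\rho$.

The term $\theta L(u-x)$ enters the loop exactly as $d$ does. Hence the characteristic polynomial at $\theta$ is
$$\det(sI-A-\theta BC_e)=\det(sI-A)\,(1-\theta G(s)).$$
It has no zeros with $\operatorname{Re}s>-\rho$ for any $\theta\in[-1,1]$, so $G$ maps this half-plane into $\Omega$.

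The plant equation gives $G(s)=\frac{Ls}{s+\tau}U(s)$, and optimality of the equilibria gives $U(0)=-1/\mu$. So $G(0)=0$ and $|G'(0)|=\kappa/\tau$. Taking $W(v)=G(2\rho v/(1-v))$ yields $2\rho\kappa/\tau\le2$.

*Sampled control.* Put $\sigma=e^{-\tau P}$ and $\varrho=e^{-\rho P}$. If $x_j$ is the state at the start of period $j$, the reading at its end is $au_j+d+\theta L\sigma(u_j-x_j)$. Let $U$ and $G$ be the transfer functions from $d$ to $u_j$ and to $L\sigma(u_j-x_j)$ at $a=\mu$, $\theta=0$. They are analytic for $|\zeta|>\varrho$ and vanish at infinity, and
$$G(\zeta)=L\sigma\frac{\zeta-1}{\zeta-\sigma}U(\zeta),\qquad U(1)=-1/\mu .$$
As before, $G$ takes values in $\Omega$. Taking $W(v)=G\big(\varrho(1+\varrho v)/(v+\varrho)\big)$ gives
$$\frac{\kappa\sigma}{1-\sigma}\cdot\frac{1-\varrho^2}{\varrho}\le2 .$$
Since $(1-\varrho^2)/\varrho=2\sinh(\rho P)\ge2\rho P$, we obtain
$$\rho P\le(e^{\tau P}-1)/\kappa .\tag{4}$$

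Next vary $a$, as in [18], [19]. The term $(a-\mu)u$ also enters as $d$ does, so $v\mapsto(L-\mu)U(\varrho/v)$ maps the disk into $\mathbb C\setminus[1,\infty)$ and vanishes at zero. That domain is the conformal image of the disk under $4v/(1+v)^2$. The Schwarz lemma at $v=\varrho$ gives $\kappa-1\le4\varrho/(1-\varrho)^2$, and hence
$$\rho P\le\ln\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\le\frac4{\sqrt\kappa}.\tag{5}$$

If $\tau P\ge\frac12\ln\kappa$, the claim follows from (5). Otherwise it follows from (4), because $(e^s-1)/s$ is increasing. ∎

### C. Example: Gradient and Momentum Controllers

For $a=\mu$, the gradient controller $\dot u=-\frac{\tau}{2L}g$ has characteristic polynomial $s^2+cs+\tau^2/(2\kappa)$ with $c\in[\tau/2,2\tau]$. Its rate is therefore at least $\tau/(4\kappa)$. On this family, no smooth time-invariant controller in continuous time improves on it by more than a factor of four. This includes the variable-metric, Newton and heavy-ball controllers of [1] with continuously differentiable data.

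## IV. Nested-Timescale Controllers

### A. Convergence and Robustness

**Theorem 4.1.** Given $K,\tau,L,\mu$ and $\mathcal U$, there is a periodic controller with piecewise constant input and period
$$T\le C\,512^{\log^*\kappa}\sqrt\kappa\;t_\star$$
with the following property. For every plant and cost satisfying Assumptions 2.1 and 2.2, the input stays in $\mathcal U$ and
$$\|u(iT)-u^\star\|\le2^{-i}D_0+C\nu/\mu,\qquad i=0,1,2,\dots\tag{6}$$
On $[iT,(i+1)T]$ the error is at most $C\ln(2\kappa)$ times this bound. If $\nu=0$, then $x(t)\to h(u^\star)$.

The controller stores $O(1+\log^*\kappa)$ vectors and uses only linear combinations and projections. The noise term in (6) is optimal up to the constant. Indeed, a constant bias of size $\nu$ cannot be distinguished from a linear term in the cost, which can shift $u^\star$ by $\nu/\mu$.

The idea is as follows. A problem with strong convexity modulus $m$ needs holds of length about $t_\star\ln(L/m)$ after each step. We make each step a proximal step, computed by an inner loop on a problem of larger modulus $m'$. That loop takes time about $t_\star\sqrt{L/m'}$. If $\sqrt{L/m'}\approx\ln(L/m)$, the holds cost no more than the inner loop. The inner loop is built in the same way, and the recursion ends after about $\log^*\kappa$ levels.

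### B. Control Design

This subsection uses only (2), with an arbitrary curve $\psi$.

Let $\mathcal F_m$ be the set of functions $\varphi$ of the form $\tilde\Phi$ plus a known quadratic, such that $\varphi-\frac m2\|\cdot\|^2$ is convex with $L$-Lipschitz gradient. Then $\tilde\Phi\in\mathcal F_\mu$, and adding $\frac M2\|\cdot-c\|^2$ maps $\mathcal F_m$ into $\mathcal F_{m+M}$. A reading of $\nabla\tilde\Phi$ gives a reading of $\nabla\varphi$ with the same error. We write $u_\varphi$ for the minimizer of $\varphi$ over $\mathcal U$.

If $c\in\mathcal U$ and $\varphi'=\varphi+\frac M2\|\cdot-c\|^2$, then
$$\|u_{\varphi'}-c\|\le\|u_\varphi-c\|,\qquad\|u_{\varphi'}-u_\varphi\|\le\|c-u_\varphi\| .\tag{7}$$
The first inequality follows by comparing $\varphi'$ at the two minimizers. The second is nonexpansiveness of the proximal map.

A *routine* is a fixed finite schedule of moves, holds and readings. It is called with a function $\varphi$ while the input is at some $v\in\mathcal U$. Its *path length* $\Lambda$ is the sum of the norms of its moves. Its *inherited error* is the supremum, during the call, of the part of the right-hand side of (2) due to $b$ and to moves made before the call.

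An **$(m,\gamma,T)$-solver** is a routine of duration at most $T$ that keeps the input in $\mathcal U$ and, for $\varphi\in\mathcal F_m$, ends at an input $y$ and returns a vector $\omega\in\mathcal N(y)$. We require that, for every $D\ge\|v-u_\varphi\|$ such that the inherited error is at most $mD/\gamma$,
$$\|\nabla\varphi(y)+\omega\|\le mD/4,\qquad\Lambda\le\gamma D .\tag{8}$$
By strong monotonicity, (8) implies $\|y-u_\varphi\|\le D/4$.

**Lemma 4.1.** If $m\ge16L$, one projected gradient step of size $1/m$ is an $(m,8,0)$-solver.

*Proof.* Let $\chi=\varphi-\frac m2\|\cdot\|^2$, and let the reading be $\nabla\varphi(v)+e$ with $\|e\|\le mD/8$. The step moves to $y=\Pi(-(\nabla\chi(v)+e)/m)$, while $u_\varphi=\Pi(-\nabla\chi(u_\varphi)/m)$. Hence $\|y-u_\varphi\|\le D/16+D/8$ and $\Lambda\le2D$.

The vector $\omega=m(v-y)-(\nabla\varphi(v)+e)$ is known to the controller and lies in $\mathcal N(y)$. Moreover, $\nabla\varphi(y)+\omega=\nabla\chi(y)-\nabla\chi(v)-e$ has norm at most $2LD+mD/8\le mD/4$. ∎

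#### 1) Sweeps

Suppose we have an $(m',\gamma,T)$-solver with $\gamma\ge1$, called the inner solver. Let $m=4^{-r}m'$ for an integer $r\ge1$, fix a hold length $w$, and set
$$\lambda=\frac1{m'-m},\qquad N=2^{r+8},\qquad a_k=\frac{\lambda k}2,\qquad A_k=\frac{\lambda k(k+1)}4 .$$
A **sweep** on $\varphi\in\mathcal F_m$ starts with $y_0=z_0=v$ and performs the following steps for $k=1,\dots,N$.

1. Move to $c_k=(A_{k-1}y_{k-1}+a_kz_{k-1})/A_k$ and hold for time $w$.
2. Call the inner solver on $\varphi_k=\varphi+\frac1{2\lambda}\|\cdot-c_k\|^2\in\mathcal F_{m'}$. It returns $(y_k,\omega_k)$. Hold for time $w$.
3. Read $s_k=\nabla\varphi(y_k)+\omega_k$, with some error $e_k$, and set $z_k=\Pi(z_{k-1}-a_k(s_k+e_k))$.

A sweep lasts at most $N(T+2w)$. The input stays in $\mathcal U$ because $A_k=A_{k-1}+a_k$.

**Lemma 4.2.** Suppose that all $\|e_k\|$ and the inherited errors of all inner calls are at most $\delta$. Put
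$$Q=\|v-u_\varphi\|+2^{15}\big(1+\gamma/\sqrt N\big)\delta/m .$$
Then $\|y_N-u_\varphi\|\le Q/128$, and the sweep has path length at most $(3\gamma+6\ln N)Q$.

*Proof.* From $1\le\lambda m'\le4/3$ and $N^2=2^{16}m'/m$ we get $2^{14}\le mA_N\le2^{15}$.

Let $\bar D=\gamma\delta/m'$ and $D_k=\max\{\|c_k-u_{\varphi_k}\|,\bar D\}$. Applying (8) to the $k$-th inner call gives
$$\|\lambda s_k+y_k-c_k\|\le D_k/3,\qquad\|y_k-u_{\varphi_k}\|\le D_k/4 .$$
If $D_k>\bar D$, then also $\|y_k-c_k\|\ge3D_k/4$. In both cases,
$$\|\lambda s_k+y_k-c_k\|^2-\|y_k-c_k\|^2\le(5\bar D^2-4D_k^2)/9 .\tag{9}$$

Let $\varepsilon_k=\varphi(y_k)-\varphi(u_\varphi)\ge0$. Convexity gives $\varphi(y_k)-\varphi(u)\le\langle s_k,y_k-u\rangle$ for all $u\in\mathcal U$. Use this at $u=y_{k-1}$ with weight $A_{k-1}$ and at $u=u_\varphi$ with weight $a_k$:
$$A_k\varepsilon_k-A_{k-1}\varepsilon_{k-1}\le A_k\langle s_k,y_k-c_k\rangle+a_k\langle s_k,z_{k-1}-u_\varphi\rangle .$$
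Put $z_k'=z_{k-1}-a_ks_k$. Expanding $\|z_k'-u_\varphi\|^2$ and using $a_k^2\le\lambda A_k$, we obtain
$$2A_k\varepsilon_k+\|z_k'-u_\varphi\|^2\le2A_{k-1}\varepsilon_{k-1}+\|z_{k-1}-u_\varphi\|^2+A_k\big(2\langle s_k,y_k-c_k\rangle+\lambda\|s_k\|^2\big).$$
The last term is $A_k/\lambda$ times the left-hand side of (9). Define $E_k\ge0$ by
$$E_k^2=2A_k\varepsilon_k+\|z_k-u_\varphi\|^2+\frac49\sum_{i\le k}\frac{A_i}\lambda D_i^2 .$$
Since $\|z_k-u_\varphi\|\le\|z_k'-u_\varphi\|+a_k\delta$, it follows that
$$E_k\le\Big(E_{k-1}^2+\frac{5A_k}{9\lambda}\bar D^2\Big)^{1/2}+a_k\delta .$$
By induction, $E_k\le\big(E_0^2+\frac59\bar D^2\sum_{i\le k}A_i/\lambda\big)^{1/2}+A_k\delta$. As $\sum_{i\le N}A_i/\lambda\le N^3/6$, for all $k\le N$ we have
$$E_k\le\|v-u_\varphi\|+\bar DN^{3/2}/3+A_N\delta\le Q .$$
Strong convexity gives $mA_N\|y_N-u_\varphi\|^2\le2A_N\varepsilon_N\le Q^2$, which is the first claim.

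For the path length, note that $\sum_k\lambda/A_k\le4$. The Cauchy–Schwarz inequality and $E_N\le Q$ give $\sum_kD_k\le3Q$. The inner calls therefore contribute at most $3\gamma Q$. By (7),
$$\|y_k-u_\varphi\|\le D_k/4+\|c_k-u_\varphi\|\le D_k/4+\max\{\|y_{k-1}-u_\varphi\|,Q\},$$
so $\|y_k-u_\varphi\|\le2Q$ for all $k$. The move in step 1 is zero for $k=1$, and otherwise has norm $\frac2{k+1}\|z_{k-1}-y_{k-1}\|\le\frac{6Q}{k+1}$. These moves sum to at most $6Q\ln N$. ∎

#### 2) Nesting

A sweep reduces the distance to the minimizer, whereas a solver must make the gradient small. Accumulative regularization closes this gap at the cost of a constant factor in time.

**Lemma 4.3.** Given an $(m',\gamma,T)$-solver with $\gamma\ge1$ and an integer $r\ge1$, put
$$m=4^{-r}m',\qquad\gamma_+=2^{23}r\gamma,\qquad w=t_\psi\big(m/(L\gamma_+^2)\big).$$
Then there is an $(m,\gamma_+,2^{r+9}(T+2w))$-solver.

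*Proof.* Let $m_i=4^im$, $\varphi^0=\varphi$ and $v^0=v$. For $i=0,\dots,r-1$, run a sweep on $\varphi^i\in\mathcal F_{m_i}$ from $v^i$, with the given inner solver and hold length $w$. Call its endpoint $v^{i+1}$ and set
$$\varphi^{i+1}=\varphi^i+\tfrac{3m_i}2\|\cdot-v^{i+1}\|^2\in\mathcal F_{m_{i+1}} .$$
Finally, call the inner solver on $\varphi^r$ from $v^r$ and return its output $(y,\omega)$. Write $v^{r+1}=y$. The duration is at most $\sum_{i<r}2^{r-i+8}(T+2w)+T\le2^{r+9}(T+2w)$.

*Errors.* Let $D$ be as in the definition of a solver, and let $\Lambda<\infty$ be the path length of the entire call. Every reading in step 3 and every inner call is preceded by a hold of length $w$. By (2), their errors and inherited errors are at most
$$\delta:=\frac{mD}{\gamma_+}+L\psi(w)\Lambda\le\frac m{\gamma_+}\Big(D+\frac\Lambda{\gamma_+}\Big).$$
Put $\beta=2^{16}\gamma\delta$ and $Z_i=m_i\|v^i-u_{\varphi^i}\|+\beta$. Then
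$$r\beta\le\frac m{128}\Big(D+\frac\Lambda{\gamma_+}\Big).\tag{10}$$

In sweep $i$, Lemma 4.2 applies with $Q\le Z_i/m_i$. Together with (7), it gives $Z_{i+1}\le Z_i/32+\beta$. Since $Z_0\le mD+\beta$, summing yields
$$\sum_{i=1}^rZ_i\le\frac{mD}{31}+2r\beta .\tag{11}$$
The final inner call satisfies (8) with $Z_r/m_r$ in place of $D$.

*Path length.* In each sweep, $3\gamma+6\ln N\le41r\gamma$. By (10) and (11),
$$\Lambda\le\frac{41r\gamma}m\sum_{i=0}^rZ_i\le41r\gamma\Big(2D+\frac{3r\beta}m\Big)\le\frac{\gamma_+}4\Big(3D+\frac\Lambda{\gamma_+}\Big).$$
Hence $\Lambda\le\gamma_+D$, and (10) gives $r\beta\le mD/64$.

*Gradient.* We have $\|v^{j+1}-v^j\|\le2Z_j/m_j$ for $0\le j\le r$, and
$$\nabla\varphi(y)+\omega=\nabla\varphi^r(y)+\omega-\sum_{i=0}^{r-1}3m_i\sum_{j=i+1}^r(v^{j+1}-v^j).$$
Exchanging the sums and using $\sum_{i<j}3m_i\le m_j$ and (11), we get
$$\|\nabla\varphi(y)+\omega\|\le\frac{Z_r}4+2\sum_{j=1}^rZ_j\le3\Big(\frac1{31}+\frac1{32}\Big)mD\le\frac{mD}4 .\qquad∎$$

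#### 3) The hierarchy

Let $J=\lceil\log_4(16\kappa)\rceil$, so that $2^J\le8\sqrt\kappa$. Choose integers $0=j_0<j_1<\dots<j_S=J$ and put $\mu_l=4^{J-j_l}\mu$. Then $16L\le\mu_0<64L$ and $\mu_S=\mu$.

Lemmas 4.1 and 4.3 give a $(\mu_l,\gamma_l,T_l)$-solver for each level $l$, where $\gamma_0=8$, $T_0=0$ and
$$\gamma_l=2^{23}(j_l-j_{l-1})\gamma_{l-1},\qquad w_l=t_\psi\Big(\frac{\mu_l}{L\gamma_l^2}\Big),\qquad T_l=2^{j_l-j_{l-1}+9}(T_{l-1}+2w_l).$$
Unrolling the last recursion gives
$$T_S\le2^{9S+2}\max_{1\le l\le S}2^{J-j_{l-1}}w_l .\tag{12}$$

### Proof of Theorem 4.1

Take $\psi(t)=Ke^{-\tau t/2}$, and define the levels downward from $j_S=J$ by $j_{l-1}=\lfloor\log_2j_l\rfloor$. Then $S\le\log^*J+1\le\log^*\kappa+C$.

The controller repeats a single sweep on $\tilde\Phi\in\mathcal F_\mu$, with the solver of level $S-1$ inside and hold length $w=w_S$. Each sweep starts where the previous one ended. Its duration $T$ satisfies $2w\le T\le T_S$.

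The run begins with a hold, and every move is followed by a hold of some length $w_l$. Since $\psi(w_l)\le1$, we have $w_l\ge2\ln K/\tau$. Lemma 2.1 therefore applies.

*Period.* We have $L/\mu_l\le4^{j_l}$ and $\gamma_l\le8\cdot2^{24j_l}$. Hence
$$w_l=\frac2\tau\ln\frac{KL\gamma_l^2}{\mu_l}\le Cj_l\,t_\star\le C\,2^{j_{l-1}}t_\star .$$
By (12), $T\le T_S\le C\,512^{\log^*\kappa}\sqrt\kappa\,t_\star$.

*Constants of the outer sweep.* Put $\gamma=\gamma_{S-1}$, $r=J-j_{S-1}$, $N=2^{r+8}$ and
$$\Gamma=2^{15}(1+\gamma/\sqrt N),\qquad V=3\gamma+6\ln N .$$
We have $\gamma\le8(2^{23}\log_2J)^{\log^*J}\le CJ$ and $N\ge2^J/J$. Therefore $\Gamma\le C$ and $V\le C\ln(2\kappa)$. Moreover, $\Gamma V\le2^{22}r\gamma^2$ and $\kappa\psi(w)\le\gamma_S^{-2}$, so
$$\Gamma V\kappa\,\psi(w)\le1/16,\qquad e^{-\tau T/2}\le1/4 .\tag{13}$$

*Convergence.* Let $\Lambda_i$ be the path length in period $i$. Let
$$b_i=L\psi(iT+w)X_0+L\sum_j\psi(iT+w-t_j)\|\Delta u_j\|,$$
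where the sum runs over the moves of earlier periods. In period $i$, Lemma 4.2 applies with $\delta=\nu+b_i+L\psi(w)\Lambda_i$. Also, $b_{i+1}\le b_i/4+L\psi(w)\Lambda_i$.

Put $R_i=\|u(iT)-u^\star\|$, $B_i=\Gamma b_i/\mu$ and $\bar\nu=\Gamma\nu/\mu$. Let $Q_i$ be the quantity $Q$ of Lemma 4.2 in period $i$. Since $\Lambda_i\le VQ_i$, (13) gives
$$Q_i=R_i+B_i+\bar\nu+\Gamma\kappa\psi(w)\Lambda_i\le R_i+B_i+\bar\nu+Q_i/16 .$$
Thus $Q_i\le2(R_i+B_i+\bar\nu)$, and
$$R_{i+1}+B_{i+1}\le\frac{Q_i}{128}+\frac{B_i}4+\frac{Q_i}{16}\le\frac12(R_i+B_i+\bar\nu).$$
As $B_0\le X_0$, we conclude that $R_i+B_i\le2^{-i}D_0+\bar\nu$. This proves (6).

Within period $i$, the error is at most $R_i+\Lambda_i\le(1+V)Q_i$. If $\nu=0$, then $\Lambda_i$ decays geometrically, and Lemma 2.1 gives $x(t)\to h(u^\star)$. ∎

### C. Example: Convex Costs

The same construction recovers the accelerated rate $1/t^2$, again up to the iterated-logarithm factor.

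**Corollary 4.2.** Let Assumptions 2.1 and 2.2 hold, except that $\tilde\Phi$ is merely convex with a minimizer $u^\star$ over $\mathcal U$. Let $\nu=0$ and $\varepsilon\in(0,1)$. Some controller reaches an input $y\in\mathcal U$ with $\tilde\Phi(y)-\tilde\Phi(u^\star)\le\varepsilon LD_0^2$ within time $C\,512^{\log^*(1/\varepsilon)}t_\star/\sqrt\varepsilon$.

*Proof.* Build the hierarchy above for $\mu=\varepsilon L/2$. Hold for time $w_S$, then call the level-$S$ solver on $\varphi=\tilde\Phi+\frac\mu2\|\cdot-u_0\|^2$. The inherited error is at most $\mu X_0/\gamma_S^2$. The inequalities (7) remain valid for the minimizer $u^\star$ of $\tilde\Phi$. Hence (8) holds with $D=D_0$, and both $\|y-u_0\|$ and $\|y-u^\star\|$ are at most $5D_0/4$.

It follows that $\|\nabla\tilde\Phi(y)+\omega\|\le3\mu D_0/2$. By convexity, $\tilde\Phi(y)-\tilde\Phi(u^\star)\le\frac{15}8\mu D_0^2\le\varepsilon LD_0^2$. ∎

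## V. General Controllers

A *general controller* is any deterministic causal rule that maps the noise-free signals $\Phi(x(t),u(t))$ and $g(x(t),u(t))$ to a locally bounded measurable input. It may measure continuously and use arbitrarily large and fast inputs. It may also know the plant and its initial state, and hence the whole state trajectory.

**Theorem 5.1.** Let $K\ge2$, $\kappa\ge8$ and $\bar t>0$. There are a smooth plant satisfying Assumption 2.1 and an initial condition with the following property. For every general controller, some quadratic cost satisfying Assumption 2.2 has $D_0>0$ and
$$\|u(\bar t)-u^\star\|\ge\frac{D_0}{160}\exp\Big(-\frac{23\,\tau\bar t}{\sqrt\kappa\,\ln K}\Big).$$

Theorems 4.1 and 5.1 together determine the time needed to reduce the error by a small factor $\varepsilon$. It is $\sqrt\kappa\,t_\star\ln(1/\varepsilon)$, up to the factor $2^{O(\log^*\kappa)}$. As usual for oracle bounds, the dimension of the hard instance grows with the horizon.

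*Proof.* We build a plant that reveals only one new gradient per period $P$.

*The plant.* Define $P$ and $I$ by $\sqrt2\,e^{2\tau P}=K$ and $2e^{-I}=e^{-2\tau P}$. Then $P\ge\ln K/(4\tau)$. Let $\alpha_1,\alpha_2\ge0$ be smooth $P$-periodic functions, supported in the first and second half of each period respectively. Let each have integral $I$ over a period, and let $M$ bound both.

With $c_0=1/3$, choose smooth functions $\tilde\alpha_1,\tilde\alpha_2:\mathbb R\to[0,M]$ such that:

- $\tilde\alpha_i(c)\ge\alpha_i(\tau^{-1}\ln(c_0/c))$ for all $c>0$, with equality for $c\ge c_0e^{-\tau(\bar t+P)}$;
- $\tilde\alpha_i(c)=M$ for $c\le\frac12c_0e^{-\tau(\bar t+P)}$.

The plant has state $(x_1,x_2,x_3)\in\mathbb R^p\times\mathbb R^p\times\mathbb R$ and dynamics
$$\dot x_1=\tilde\alpha_1(x_3)(u-x_1),\qquad\dot x_2=\tilde\alpha_2(x_3)(x_1-x_2),\qquad\dot x_3=-\tau x_3 .$$
Here $h(u)=(u,u,0)$ and $\ell=\sqrt2$.

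*Stability.* Fix a constant input. The quantity $E=\max\{\|x_1-u\|,\|x_2-u\|\}$ is nonincreasing. Along every trajectory, each gain has integral at least $I$ over every interval of length $P$. After one such interval, $\|x_1-u\|$ is at most $e^{-I}$ times the starting value of $E$. After a second one, $\|x_2-u\|$ is at most $2e^{-I}$ times that value. Hence $E(t)\le e^{2\tau P}e^{-\tau t}E(0)$. Passing to the Euclidean norm costs a factor $\sqrt2$, so Assumption 2.1 holds with $K$ and $\tau$.

*Information.* Start from $u_0=0$ and $x_0=(0,0,c_0)$, so that the gains equal $\alpha_i(t)$ up to time $\bar t+P$. Let $\Phi(x,u)=F(x_2)$, where $F$ is quadratic and $\mu I_p\preceq\nabla^2F\preceq\frac L2I_p$. Then $\tilde\Phi=F$ and $g=\nabla F(x_2)$, so Assumption 2.2 holds.

Put $\xi_i=x_2((i-1)P)$. During the first half of the $i$-th period, $x_2$ rests at $\xi_i$. During the second half, $x_1$ is frozen and $x_2$ travels along the segment from $\xi_i$ to $\xi_{i+1}$, independently of the current input. Since $F$ is quadratic, its values and gradients on this segment are determined by those at the endpoints.

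By induction, $\xi_{i+1}$ is a function of the values and gradients at $\xi_1,\dots,\xi_i$. Likewise, $u(\bar t)$ is a function of those at $\xi_1,\dots,\xi_k$, where $k=\lfloor\bar t/P\rfloor+2$. Lemma A.1, with $p=3k$ and $\kappa'=\kappa/2$, gives an $F$ with $\|u^\star\|\ge1/3$ and
$$\|u(\bar t)-u^\star\|\ge e^{-4k/\sqrt{\kappa'}}\|u^\star\|/\sqrt2 .$$
Finally, $D_0\le2\|u^\star\|$ and $4k/\sqrt{\kappa'}\le4+23\tau\bar t/(\sqrt\kappa\ln K)$. ∎

*Remark 1.* In [1], the vector field is assumed globally Lipschitz. For a given controller, the trajectory above is bounded on $[0,\bar t]$. Raising both gains smoothly to $M$ outside a large ball in $(x,u)$ leaves this trajectory and the stability proof unchanged, and makes $f$ globally Lipschitz. The bound therefore also holds in that class for controllers that measure the state but do not know the plant.

## VI. General Settling Curves

A single decay rate describes poorly a plant with weakly coupled slow modes, or a distributed plant with slowly decaying transients. For a linear plant, superposition gives (2) whenever $\psi$ bounds the suitably scaled distance of the step response from its limit. We now take (2) as the only information about the plant.

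Let $T^\star_\psi(\kappa)$ be the infimum of the times $t$ for which, in every dimension, some deterministic controller with piecewise constant input guarantees
$$\|u(t)-u^\star\|\le\|u_0-u^\star\|/4 .$$
The guarantee must hold for every $\mu$-strongly convex $\tilde\Phi$ with $L$-Lipschitz gradient and all readings that satisfy (2) with $b=0$. For $k\ge1$, define
$$\Theta_\psi(k):=\sup_{1/k\le\eta\le1}\sqrt{k\eta}\;t_\psi(\eta).$$

**Theorem 6.1.** For every settling curve $\psi$ and every $\kappa\ge64$,
$$\Theta_\psi(\kappa/64)\le T^\star_\psi(\kappa)\le\Theta_\psi\big(\kappa\,e^{C\sqrt{\ln\kappa}\,\ln\ln\kappa}\big).$$

The constant does not depend on $\psi$. The formula has a direct interpretation. A problem whose curvature is at most $\eta L$ needs about $\sqrt{\kappa\eta}$ gradients, and the plant can hide each of them for time $t_\psi(\eta)$. The nested controller shows that, in essence, only the worst of these scales has to be paid for.

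*Proof.* *Lower bound.* Fix $\eta\in[64/\kappa,1]$ and $0<P<t_\psi(\eta)$, so that $\psi(P)>\eta$. Take $u_0=0$, and let $\tilde\Phi$ have an $\eta L$-Lipschitz gradient. During $[iP,(i+1)P)$, answer every reading with the gradient at the input held just before time $iP$ (at $u_0$ if $i=0$). The error is at most $\eta L$ times the path length since $iP$, so (2) holds.

The input $u(t)$ then depends on at most $k=\lfloor t/P\rfloor+1$ gradients. By Lemma A.1 with $\kappa'=\eta\kappa\ge64$, the guarantee requires $k\ge\sqrt{\kappa'}/4$. Hence $t\ge P\sqrt{\eta\kappa/64}$. Take the supremum over $P$ and $\eta$.

*Upper bound.* Let $r=\lceil\sqrt J\rceil$, and choose a hierarchy with $S\le r$ levels and gaps $j_l-j_{l-1}\le r$. Then $\gamma_S\le8(2^{23}r)^r$. Called with no inherited error, the level-$S$ solver achieves the guarantee within time $T_S$.

The numbers $\eta_l=\mu_l/(L\gamma_l^2)$ lie in $[1/(\kappa\gamma_S^2),1]$, and $2^{J-j_l}=\sqrt{\kappa\gamma_l^2\eta_l}$. Therefore $2^{J-j_{l-1}}w_l\le2^r\Theta_\psi(\kappa\gamma_S^2)$. Since $\sqrt c\,\Theta_\psi(k)\le\Theta_\psi(ck)$ for $c\ge1$, (12) gives
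$$T_S\le2^{10r+2}\,\Theta_\psi(\kappa\gamma_S^2)\le\Theta_\psi\big(4^{10r+2}\gamma_S^2\,\kappa\big).$$
Finally, $\ln(4^{10r+2}\gamma_S^2)\le C\sqrt{\ln\kappa}\,\ln\ln\kappa$. ∎

### A. Example: Polynomially Decaying Transients

For $\psi(t)=(1+t)^{-\alpha}$ we have $t_\psi(\eta)=\eta^{-1/\alpha}-1$, and hence
$$T^\star_\psi(\kappa)=\kappa^{\max\{1/2,\,1/\alpha\}+o(1)} .$$
The accelerated exponent $1/2$ is attainable exactly when $\alpha\ge2$. Exponential stability is therefore far more than acceleration requires.

### B. Example: A Weakly Coupled Slow Mode

Let $\psi(t)=\max\{e^{-t/t_{\rm f}},\,\epsilon e^{-t/t_{\rm s}}\}$ with $0<\epsilon\le1$. For $\epsilon k\ge e^2$,
$$\Theta_\psi(k)=\tfrac2e\sqrt k\,\max\{t_{\rm f},\sqrt\epsilon\,t_{\rm s}\}.$$
A slow mode of relative weight $\epsilon$ thus counts with only $\sqrt\epsilon$ times its time constant.

## VII. Conclusion

We have determined, up to a factor $2^{O(\log^*\kappa)}$, the time needed to optimize an unknown exponentially stable plant by gradient feedback. It is the offline iteration count multiplied by the plant's settling time. Smooth time-invariant controllers cannot reach this speed, with or without sampling. A periodic controller with nested timescales reaches it while respecting input constraints and tolerating noise.

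Several questions remain. We do not know whether the factor $2^{O(\log^*\kappa)}$ is necessary. Our constants are large, so the construction settles the order of growth but is not a practical tuning. The lower bounds of Sections V and VI concern deterministic controllers that access the cost only at the operating point. Output constraints and nonconvex reduced costs are not treated.

## Appendix: Technical Result

The following bound is classical [21], [22]. We prove the form that we use.

**Lemma A.1.** Let $\kappa'=L'/\mu\ge4$, $k\ge1$ and $p\ge3k$. Suppose a deterministic rule chooses points $\xi_1=0,\xi_2,\dots,\xi_{k+1}\in\mathbb R^p$, each from the values and gradients of a function $F$ at the preceding points. Then there is a quadratic $F$ with $\mu I_p\preceq\nabla^2F\preceq L'I_p$ whose minimizer satisfies $\|u^\star\|\ge1/3$ and
$$\|\xi_{k+1}-u^\star\|\ge e^{-4k/\sqrt{\kappa'}}\|u^\star\|/\sqrt2 .$$

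*Proof.* Let $q=(\sqrt{\kappa'}-1)/(\sqrt{\kappa'}+1)$. Then $q\ge1/3$ and $q\ge e^{-4/\sqrt{\kappa'}}$. For orthonormal vectors $o_1,\dots,o_{2k}$, put $s_i=\langle o_i,u\rangle$, $s_0=1$ and
$$F(u)=\frac{L'-\mu}8\Big[\sum_{i=0}^{2k-1}(s_i-s_{i+1})^2+(1-q)s_{2k}^2\Big]+\frac\mu2\|u\|^2 .$$
The quadratic part of the bracket lies between $0$ and $4\|u\|^2$, which gives the Hessian bounds. Since $q+1/q-2=4/(\kappa'-1)$, the minimizer is $u^\star=\sum_{i=1}^{2k}q^io_i$.

Choose $o_i$ orthogonal to $o_1,\dots,o_{i-1}$ and to $\xi_1,\dots,\xi_{\min\{i,k+1\}}$. This is possible because $p\ge3k$. At $\xi_i$ we then have $s_j=0$ for all $j\ge i$, so the value and gradient there involve only $o_1,\dots,o_i$. Hence $\xi_{i+1}$ is determined before $o_{i+1}$ is chosen, and the construction is consistent.

Finally, $\xi_{k+1}$ is orthogonal to $o_{k+1},\dots,o_{2k}$. Therefore
$$\|\xi_{k+1}-u^\star\|^2\ge\sum_{i=k+1}^{2k}q^{2i}\ge q^{2k}\|u^\star\|^2/2 .\qquad∎$$
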